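\documentclass[12pt,leqno]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{hypotheses}[theorem]{\bf Hypotheses}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\stp}[1]{\medskip\noindent[Step #1]\ }
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\noindent{\Large\bf Existence of traveling wave solutions\\[0.2em]
for nonlocal bistable equations\\[0.3em]
without a comparison principle}

\vspace{2em}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} \
We study the damped nonlocal equation
\[\rho u_{tt}+u_t=\mu*u-u+f(u),\]
where $\mu$ is an even Borel probability measure with finite first moment and $f$ is a bistable nonlinearity of superlinear growth. Methods based on order preservation require the mass $\rho$ to be small. We prove that a traveling wave joining the two stable states exists for every $\rho>0$, and that it has nonzero speed whenever the monotone wave for $\rho=0$ does. In particular, the damped lattice with a double-well potential has a planar kink in every direction, however weak the damping is. We also obtain bistable waves for kernels with an arbitrarily large negative part, under an explicit inequality between the kernel and the potential. Both results follow from an abstract alternative, proved by counting modulo two the waves that leave the unstable state.

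\medskip
\noindent Keywords: bistable traveling wave, underdamped lattice, sign-changing kernel, propagation failure, mod $2$ degree.

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\rho u_{tt}+u_t=Lu+f(u),\qquad (Lu)(x):=\int_\R\bigl(u(x-s)-u(x)\bigr)\,d\mu(s).
\end{equation}
Here $\rho\ge0$ is a constant and $\mu$ is an even, finite, possibly signed Borel measure on $\R$. If $\mu(\R)=1$, then $Lu=\mu*u-u$. Throughout, $f\in C^1(\R)$ has exactly three zeros, namely $0$, $\alpha\in(0,1)$ and $1$, and
\begin{equation}\label{f}
f'(0)<0,\qquad f'(\alpha)>0,\qquad f'(1)<0,\qquad \lim_{|u|\to\infty}\frac{f(u)}{u}=-\infty .
\end{equation}
The model case is $f(u)=u(1-u)(u-\alpha)$. We write $W(u):=\int_u^1f$ for the potential, so that $W'=-f$ and $W(1)=0$.

A {\it wave from $p$ to $q$ with speed $c$} is a solution $u(t,x)=\phi(x+ct)$ with $\phi$ bounded, $\phi(-\infty)=p$ and $\phi(+\infty)=q$. Its profile satisfies
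\begin{equation}\label{tw}
\rho c^2\phi''+c\phi'=L\phi+f(\phi).
\end{equation}
This equation is understood classically if $c\ne0$ and almost everywhere if $c=0$.

For $\rho=0$ and an arbitrary probability measure $\mu$, Yagisita \cite{Y} proved that there is a monotone wave from $0$ to $1$. His argument is a recursion for order-preserving maps. Order preservation fails when the mass $\rho$ is not small, and also when $\mu$ changes sign. We treat both situations. The main result removes every restriction on the mass.

\begin{theorem}\label{T1}
Let $\mu$ be an even Borel probability measure with finite first moment, and let $f$ satisfy \eqref{f}. Then, for every $\rho>0$, equation \eqref{eq} has a wave from $0$ to $1$. If the equation with $\rho=0$ has a monotone wave from $0$ to $1$ with speed $c_*\neq0$, then \eqref{eq} has a wave from $0$ to $1$ whose speed $c$ satisfies $c\,c_*>0$.
\end{theorem}

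The measure may have absolutely continuous, singular continuous and atomic parts, and its atoms need not be commensurable. As an example, take the lattice of damped oscillators
\[\ddot u_j+\gamma\dot u_j=\kappa\sum_{|i-j|=1}(u_i-u_j)+f(u_j),\qquad j\in\mathbb Z^d,\]
with $\gamma,\kappa>0$, and a unit vector $e=(e_1,\dots,e_d)$. After rescaling $t$ and $f$, the solutions $u_j=\phi(j\cdot e+ct)$ are governed by \eqref{tw} with $\rho=2d\kappa/\gamma^2$ and $\mu=\frac1{2d}\sum_i(\delta_{e_i}+\delta_{-e_i})$. So a planar kink exists in every direction, rational or not, for every $\gamma>0$. It can be taken to move unless the first-order lattice equation is pinned in that direction.

The second result allows the kernel to change sign.

\begin{theorem}\label{T2}
Let $\rho\ge0$ and $d\mu=J(s)\,ds$. Here $J\in W^{1,1}(\R)$ is even, $\int J=1$, and $\int e^{a|s|}(|J|+|J'|)\,ds<\infty$ for some $a>0$. Put $m(\xi):=1-\int J(s)\cos(\xi s)\,ds$. Let $f$ satisfy \eqref{f} and $f'<1$. Suppose that, for some $\beta\ge0$,
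\begin{gather}
m(\xi)\ge0\quad\mbox{and}\quad \xi m'(\xi)\le(1+\beta)\,m(\xi)\qquad(\xi\in\R),\label{ker}\\
2W(u)+\beta(u-1)W'(u)>0\qquad(u\ne1).\label{vir}
\end{gather}
Then \eqref{eq} has a wave from $0$ to $1$ with positive speed.
\end{theorem}

If $m(\xi)>0$ for $\xi\ne0$, then \eqref{ker} holds for some $\beta$. Indeed, $m$ is analytic, while $m\to1$ and $\xi m'\to0$ at infinity. For the model cubic, $f'<1$ always holds, and computing a discriminant shows that \eqref{vir} is equivalent to
\[\frac{\alpha^2}{1-\alpha}<\frac{2+6\beta}{(2+3\beta)^2}.\]
For instance, let $G(s)=(4\pi)^{-1/2}e^{-s^2/4}$. The kernels $G+AG''$ satisfy \eqref{ker} with $\beta=1$ for every $A>0$, so they carry a wave when $\alpha\le0.42$. The Mexican hats $G-AG''$ with $0<A\le1$ satisfy it with $\beta=3$, so they carry a wave when $\alpha\le0.33$.

For $\rho=0$ and $\mu\ge0$, bistable waves were constructed by Bates, Fife, Ren and Wang \cite{BFRW} and Chen \cite{C} for smooth kernels. For lattices see Zinner \cite{Z}, Mallet-Paret \cite{MP} and the survey \cite{H}, and for pinning see Keener \cite{K}. The abstract approach of \cite{Y} was developed further by Fang and Zhao \cite{FZ} and by Giletti and Rossi \cite{GR}, again for monotone systems.

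With inertia, \eqref{eq} is cooperative in the variables $u$ and $u+2\rho u_t$ provided $4\rho(1-f')\le1$; compare Baesens and MacKay \cite{BM}. Forcadel, Ghorbel and Walha \cite{FGW} constructed monotone lattice waves under a smallness condition of this kind. Beyond that range there are explicit solutions for piecewise linear forces \cite{AC}, perturbations of such solutions in the undamped chain \cite{BSZ}, and numerical studies \cite{CB,V}. Katriel \cite{Ka} obtained periodic waves on rings. We know of no earlier existence theorem for kinks that covers a general smooth double well and all values of the damping.

For kernels that change sign, Bates, Chen and Chmaj found lattice waves near the continuum limit \cite{BCC1} and standing waves for balanced potentials \cite{BCC2}. The results of \cite{E} and \cite{BB} give waves of prescribed speed, as in monostable problems. They do not select the speed of a front between two stable states.

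Several of our tools are known. Detecting a bistable wave by comparing the connecting orbits at large and at small speed is an idea from the Conley index theory of travelling waves for ordinary differential equations \cite{CG,R}. Our Lyapunov function is a nonlocal Hamiltonian of the type studied by Bakker and Scheel \cite{BS}. Bakker and van den Berg \cite{BB} counted nonlocal fronts at a fixed speed by Floer homology. The main new point is the analysis of the singular limit $c\to0$ in Section 4. In that limit the inertial term does not become uniformly small, and the profiles have neither monotonicity nor a uniform modulus of continuity.

We make no claim about uniqueness or stability. Periodic potentials are not covered, because \eqref{f} makes $W$ confining. Theorem \ref{T2} does not cover nearly balanced potentials.

Section 2 states the abstract results, and Section 3 proves them. Sections 4 and 5 contain the proofs of Theorems \ref{T1} and \ref{T2}. Section 6 records two known results that we use.

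\section{An abstract theorem for gradient equations}

The measure has no sign in this section or the next.

\begin{hypotheses}\label{Hyp}
{\rm (i)} $\rho\ge0$. \ {\rm (ii)} $\mu$ is an even, finite, signed Borel measure with $\int|s|\,d|\mu|(s)<\infty$. \ {\rm (iii)} $f$ satisfies \eqref{f}.
\end{hypotheses}

For $c>0$, put $\eps:=1/c$ and $y(t):=\phi(ct)$. Then \eqref{tw} becomes
\begin{equation}\label{ye}
\rho y''+y'=L_\eps y+f(y),\qquad (L_\eps y)(t):=\int_\R\bigl(y(t-\eps s)-y(t)\bigr)\,d\mu(s).
\end{equation}
We also allow $\eps=0$, in which case \eqref{ye} is an ordinary differential equation. The bounds in the next statement do not depend on the speed.

\begin{proposition}\label{P4}
Assume Hypotheses \ref{Hyp}. There is a constant $M\ge2$ with the following property. For every $\eps\ge0$, every bounded solution $y$ of \eqref{ye} on $\R$ has limits $y(\pm\infty)\in\{0,\alpha,1\}$, and
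\begin{equation}\label{diss}
\int_\R y'^2\,dt=W(y(-\infty))-W(y(+\infty)).
\end{equation}
Moreover, with $r:=\rho y''+y'$,
\begin{equation}\label{bd}
\|y\|_{W^{2,\infty}}+\|r\|_{W^{1,\infty}}+\|y'\|_{H^1}+\|r\|_{H^1}\le M.
\end{equation}
\end{proposition}

The following alternative reduces the existence of a bistable wave to the absence of waves from the unstable state at a single speed.

\begin{theorem}\label{T5}
Assume Hypotheses \ref{Hyp}, and let $c_0>0$. Then at least one of the following holds.

{\rm (i)} There is a wave from $\alpha$ to $1$ with speed $c_0$.

{\rm (ii)} There is a wave from $0$ to $1$ with some speed $c\ge c_0$.
\end{theorem}

\noindent{\bf Remark} \ The abstract theorem of \cite{Y} also has a hypothesis on waves attached to $\alpha$. There the waves are monotone and their speeds are compared. Here they may oscillate, and they are counted.

\section{Proof of the abstract results}

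\pf{Proof of Proposition \ref{P4}}

\stp{1} Put $k_\rho(t):=\rho^{-1}e^{-t/\rho}1_{\{t>0\}}$ if $\rho>0$, and $k_0:=\delta_0$. The function $r=L_\eps y+f(y)$ is bounded and continuous. Since $y$ is bounded, we obtain successively
\begin{equation}\label{der}
y'=k_\rho*r,\qquad r'=L_\eps y'+f'(y)y',\qquad y''=k_\rho*r'.
\end{equation}
The norm of $L_\eps$ on $L^2$ and on $L^\infty$ is at most $2|\mu|(\R)$. In particular, $y'$, $r'$ and $y''$ are bounded.

\stp{2} For $a\in\R$, put
\[\Phi_a(t):=\frac12\int_t^{t+a}\bigl(y(\tau)-y(\tau-a)\bigr)y'(\tau)\,d\tau-\frac14\bigl(y(t+a)-y(t)\bigr)^2 .\]
Then $|\Phi_a|\le C|a|$ with $C$ depending on $y$, and
\[\Phi_a'(t)=\tfrac12\,y'(t)\bigl(y(t+a)+y(t-a)-2y(t)\bigr).\]
Since $\mu$ is even and has a first moment, the function
\[E:=\frac\rho2\,y'^2+W(y)-\int_\R\Phi_{\eps s}\,d\mu(s)\]
is bounded and satisfies $E'=-y'^2$. Hence $y'\in L^2$. By \eqref{der}, both $y'$ and $r$ belong to $H^1$, so they tend to $0$ at $\pm\infty$.

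By dominated convergence, $L_\eps y$ and $\int\Phi_{\eps s}\,d\mu$ also tend to $0$. Therefore $f(y)\to0$. As the zeros of $f$ are isolated, $y$ has limits in $\{0,\alpha,1\}$. Integrating $E'=-y'^2$ gives \eqref{diss}.

\stp{3} By \eqref{diss}, $\|y'\|_{L^2}^2\le D:=W(\alpha)-\min\{W(0),W(1)\}$. Let $S:=\sup|y|$. There is an interval of length one on which $|y|\ge S-1-\sqrt D$. If $S$ is large, then $y$ and $f(y)$ have constant signs on this interval.

Multiply \eqref{ye} by a translate of a fixed smooth nonnegative bump of integral one, supported in the interval, and integrate by parts. This gives
\[\min\{|f(u)|:\ S-1-\sqrt D\le|u|\le S\}\le CS,\]
where $C$ depends only on $\rho$ and $|\mu|(\R)$. The last condition in \eqref{f} now bounds $S$ independently of $\eps$ and $y$. The other bounds in \eqref{bd} follow from \eqref{der}. \fin

\pf{Proof of Theorem \ref{T5}}

\stp{0} We first describe the idea. At $\eps=0$, exactly one orbit runs from $\alpha$ to $1$. As $\eps$ increases, the number of such orbits keeps its parity as long as they form a compact set. By \eqref{diss}, compactness can fail only if an orbit breaks into one from $\alpha$ to $0$ followed by one from $0$ to $1$. The second piece is the wave we want.

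\stp{1} Put $\eps_0:=1/c_0$, and suppose that (ii) fails. Then \eqref{ye} has no solution from $0$ to $1$ for $0<\eps\le\eps_0$. It has none for $\eps=0$ either, because $0$ is then a sink.

Let $X:=H^2(\R)$ if $\rho>0$, and $X:=H^1(\R)$ if $\rho=0$. Fix a smooth function $y_0$ equal to $\alpha$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $v\in X$ and $\eps\in\R$, write $y=y_0+v$ and define
\[F(v,\eps):=\Bigl(\rho y''+y'-L_\eps y-f(y),\ \int_\R y'(t)^2\tanh t\,dt\Bigr)\in L^2(\R)\times\R .\]
We have
\begin{equation}\label{Le}
L_\eps y=-\int_\R\int_0^{\eps s}y'(\cdot-\tau)\,d\tau\,d\mu(s),\qquad
\partial_\eps L_\eps y=-\int_\R s\,y'(\cdot-\eps s)\,d\mu(s).
\end{equation}
Both expressions depend continuously on $(y',\eps)\in L^2\times\R$, with values in $L^2$. Also, $L_\eps:H^1\to L^2$ is Lipschitz in $\eps$ in the operator norm. It follows that $F$ is of class $C^1$.

The zeros of $F$ are solutions of \eqref{ye} from $\alpha$ to $1$. The second component of $F$ selects exactly one translate of each, since $\tanh$ is strictly increasing. We shall apply Lemma \ref{L11} to $F$.

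\stp{2} {\it $F(\cdot,0)$ has exactly one zero, and $D_vF$ is invertible there.}

For the equation $\rho y''+y'=f(y)$, the equilibrium $\alpha$ is hyperbolic with a one-dimensional unstable manifold. On each of its two branches, $\frac\rho2y'^2+W(y)<W(\alpha)$. So each branch is bounded and stays on its own side of $\alpha$. One tends to $0$ and the other to $1$. The convergence at both ends is exponential. Hence $F(\cdot,0)$ has exactly one zero. Call the corresponding solution $y$.

Consider $A:=\rho\partial_t^2+\partial_t-f'(y):X\to L^2$. The solutions of $Ah=0$ that decay at $-\infty$ are the multiples of $y'$. All solutions decay exponentially at $+\infty$. Given $g\in L^2$, we can solve $Ah=g$ on $(-\infty,0]$ by the exponential dichotomy at $\alpha$, and then continue the solution forward. Thus $A$ is onto, and its kernel is $\R y'$.

The derivative of the second component of $F$ in the direction $y'$ is $-\int y'^2\cosh^{-2}t\,dt\ne0$. So $D_vF$ is invertible.

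\stp{3} {\it $D_vF$ is everywhere Fredholm of index zero.}

It suffices to show that $A:=\rho\partial_t^2+\partial_t-L_\eps-b(t):X\to L^2$ is Fredholm of index one whenever $b$ is continuous with $b(-\infty)=f'(\alpha)$ and $b(+\infty)=f'(1)$.

For $q\in\{\alpha,1\}$, let $A_q$ be the same operator with $b$ replaced by $f'(q)$. Since $\mu$ is even, its symbol is
\[-\rho\xi^2+i\xi+\int_\R(1-\cos\eps\xi s)\,d\mu(s)-f'(q).\]
The imaginary part vanishes only at $\xi=0$, where the symbol equals $-f'(q)\neq0$. The integral is bounded in $\xi$. Hence $A_q:X\to L^2$ is an isomorphism.

Take a smooth $\chi_1$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $\chi_\alpha:=1-\chi_1$. Then
\[A_q(\chi_qh)=\chi_qAh+K_qh,\qquad K_q:=[A_q,\chi_q]+\chi_q\bigl(b-f'(q)\bigr).\]
The operator $K_q:X\to L^2$ is compact by Rellich's theorem. For its nonlocal part, note that $\chi_q(\cdot-\eps s)-\chi_q$ has support in a fixed compact set when $|s|\le N$, and that the contribution of $|s|>N$ is small in norm when $N$ is large. We obtain
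\[\|h\|_X\le C\bigl(\|Ah\|_{L^2}+\|K_\alpha h\|_{L^2}+\|K_1h\|_{L^2}\bigr).\]
So $A$ has closed range and a finite-dimensional kernel. The index of such operators is constant along norm-continuous paths. Moving $(b,\eps)$ along a segment to the pair in Step 2 shows that the index is one.

\stp{4} {\it The zero set of $F$ in $X\times[0,\eps_0]$ is compact.}

Let $(y_n-y_0,\eps_n)$ be zeros with $\eps_n\to\eps$. We pass to subsequences freely. Let $t_n$ be the last time at which $|y_n-1|=(1-\alpha)/2$. By \eqref{bd}, $y_n(t_n+\cdot)$ converges in $C^1_{\rm loc}$ to a bounded solution $z$ of \eqref{ye}.

This solution is not constant, and $z(+\infty)=1$. By \eqref{diss}, $z(-\infty)\ne1$. By Step 1, $z(-\infty)\ne0$. So $z(-\infty)=\alpha$, and \eqref{diss} gives $\|z'\|_{L^2}=\|y_n'\|_{L^2}$. Hence $y_n'(t_n+\cdot)\to z'$ strongly in $L^2$.

The condition $\int y_n'^2\tanh t\,dt=0$ now forces $t_n$ to be bounded. So there is a translate $y$ of $z$ such that $y_n\to y$ locally uniformly and $y_n'\to y'$ in $L^2$. By \eqref{der} and \eqref{Le}, $y_n''\to y''$ and $L_{\eps_n}y_n\to L_\eps y$ in $L^2$. The equation then gives $f(y_n)\to f(y)$ in $L^2$. This convergence is also uniform, since the functions are equi-Lipschitz.

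Choose small intervals around $\alpha$ and $1$ on which $|f'|$ is bounded below. For $T$ large and then $n$ large, the uniform convergence of $f(y_n)$ keeps $y_n$ and $y$ in the first interval on $(-\infty,-T]$, and in the second on $[T,\infty)$. Thus $|y_n-y|\le C|f(y_n)-f(y)|$ for $|t|\ge T$. It follows that $y_n-y\to0$ in $L^2$, and hence in $X$.

\stp{5} By Steps 2--4 and Lemma \ref{L11}, $F(\cdot,\eps_0)$ has a zero. This is (i). \fin

\section{Proof of Theorem \ref{T1}}

In this section $\mu$ is an even probability measure with finite first moment, $\rho>0$, and $M$ is the constant of Proposition \ref{P4}. Until the final proof, we assume that the equation with $\rho=0$ has a nondecreasing wave $\psi$ from $0$ to $1$ with speed $c_*>0$. Then $\psi\in C^2$ and
\begin{equation}\label{psi}
L\psi+f(\psi)=c_*\psi' .
\end{equation}
Applying \eqref{diss} with $\rho=0$ gives $W(0)>W(1)=0$. Therefore
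\begin{equation}\label{Wpos}
W(u)>0\qquad(u\ne1).
\end{equation}

The wave $\psi$ enters the proof as a source of strict sub-solutions of the stationary equation, which does not involve $\rho$. Put $\Lambda:=\max_{|u|\le M}|f'(u)|$.

\begin{lemma}\label{L6}
There are $a_0>0$ and $\eta\in(0,1-\alpha)$ such that $f'\le-a_0$ on $[1-\eta,1+\eta]$ and
\[L\psi+f(\psi-\delta)\ge a_0\delta\quad\mbox{on }\R\qquad(0<\delta\le\eta).\]
\end{lemma}

\pf{Proof}
Differentiating \eqref{psi} gives $c_*\psi''\ge-(1+\Lambda)\psi'$. So $\psi'$ stays positive to the right of any point where it is positive. Hence $\psi'>0$ wherever $\psi>0$.

Choose $a_0,\eta_0>0$ such that $f'\le-a_0$ within distance $2\eta_0$ of $0$ and of $1$. Let $\delta\le\eta_0$. Where $\psi\le\eta_0$ or $\psi\ge1-\eta_0$, the inequality follows from \eqref{psi} and $\psi'\ge0$. On the compact set $\{\eta_0\le\psi\le1-\eta_0\}$, we have $c_*\psi'\ge p$ for some $p>0$. There the left side is at least $p-\Lambda\delta$. Take $\eta:=\min\{\eta_0,\,p/(\Lambda+a_0)\}$. \fin

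The next lemma is a version of the sweeping principle in which the equation may fail on an exceptional set. We write $|A|$ for Lebesgue measure.

\begin{lemma}\label{L7}
For each $\delta\in(0,\eta]$ there is $\sigma=\sigma(\delta)>0$ with the following property. Let $Y$ be a Borel function with $|Y|\le M$ on $\R$ and $|Y-1|\le\eta$ on $(0,\infty)$. Put
\[B:=\{x\in\R:\ |LY(x)+f(Y(x))|>\sigma\}.\]

{\rm (i)} For every $K>0$ there is $C$, independent of $Y$, such that
\[\bigl|\{x\ge-K:\ |Y(x)-1|>\delta\}\bigr|\le C|B|.\]

{\rm (ii)} If $B$ is empty, then $|Y-1|\le\delta$ everywhere.
\end{lemma}

\pf{Proof}

\stp{1} Consider the constants $\Psi\in[-M,-\eta/2]$ and the functions $\Psi=\psi(\cdot+s)-\delta'$ with $s\in\R$ and $\delta'\in[\delta/2,\eta]$. By Lemma \ref{L6}, we can choose $\sigma>0$ so that all of them satisfy
\[L\Psi+f(\Psi)\ge3\sigma,\]
and so that $f\le-3\sigma$ on $[1+\delta,M]$.

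Let $\Psi$ and $\tilde\Psi$ be two of these functions with $\tilde\Psi\le\Psi+\sigma/(1+\Lambda)$. Put $A:=\{Y<\Psi\}$ and $\tilde A:=\{Y<\tilde\Psi\}$. At a point $x\in\tilde A\setminus A$, we have $0\le Y(x)-\Psi(x)\le\sigma/(1+\Lambda)$. Since $Y-\Psi\ge-2M1_A$ on $\R$,
\[LY(x)+f(Y(x))\ge3\sigma-\sigma-2M(\mu*1_A)(x).\]
Consequently,
\[\tilde A\subset A\cup B\cup\{\mu*1_A\ge\sigma/(2M)\}.\]
Since $\int\mu*1_A\,dx=|A|$, this gives
\begin{equation}\label{sw}
|\tilde A|\le(1+2M/\sigma)|A|+|B|.
\end{equation}
The inclusion also shows that $\tilde A$ is empty if $A$ and $B$ are empty.

\stp{2} Start from $\Psi=-M$, for which $A$ is empty. Raise the constant to $-\eta/2$ in finitely many steps of the above size. Next, choose $s_0$ with $\psi(s_0)\le\eta/2$. Because $Y\ge1-\eta$ on $(0,\infty)$,
\[\{Y<\psi(\cdot+s_0)-\eta\}\subset\{Y<-\eta/2\}.\]
Choose $s_1$ with $\psi(s_1-K)\ge1-\delta/2$. As $\psi$ is Lipschitz, finitely many further steps lead from $\psi(\cdot+s_0)-\eta$ to $\psi(\cdot+s_1)-\delta/2$. The last function is at least $1-\delta$ on $[-K,\infty)$.

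The number of steps does not depend on $Y$. So \eqref{sw} bounds the measure of $\{x\ge-K:Y(x)<1-\delta\}$ by $C|B|$. If $B$ is empty, this set is empty for every $K$.

The set $\{Y>1+\delta\}$ is treated in the same way, with the inequalities reversed, by lowering a constant from $M$ to $1+\delta$. \fin

For a slow wave, Lemma \ref{L7} (i) gives closeness to $1$ outside a set of measure $O(c)$. This alone is not enough. Such a set corresponds to a time of order one, and an oscillator with mass can make a large excursion in that time. We exclude these excursions by passing to a limit on the group generated by the atoms of $\mu$.

\begin{proposition}\label{P8}
For all sufficiently small $c>0$, there is no wave from $\alpha$ to $1$ with speed $c$.
\end{proposition}

\pf{Proof}

\stp{1} Suppose that $\phi_n$ are such waves, with speeds $c_n\downarrow0$. After translation,
\begin{equation}\label{norm}
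|\phi_n-1|\le\eta\quad\mbox{on }[0,\infty),\qquad|\phi_n(0)-1|=\eta .
\end{equation}
Put $y_n(t):=\phi_n(c_nt)$ and $r_n:=\rho y_n''+y_n'$. Then $L\phi_n+f(\phi_n)=r_n(\cdot/c_n)$, and by \eqref{bd} its squared $L^2$ norm is at most $M^2c_n$. Chebyshev's inequality and Lemma \ref{L7} (i) give, for $\delta\in(0,\eta]$ and $K>0$,
\begin{equation}\label{An}
|A_n|\le C(\delta,K)\,c_n,\qquad A_n:=\{x\ge-K:\ |\phi_n(x)-1|>\delta\}.
\end{equation}

\stp{2} Write $\mu=\mu_a+\mu_d$, where $\mu_a$ is purely atomic and $\mu_d$ has no atoms. Let $\Gamma$ be the countable subgroup of $\R$ generated by the atoms. If there are none, $\Gamma=\{0\}$. Put
\[u_n(t,x):=\phi_n(x+c_nt)=y_n(t+x/c_n).\]
Since $\rho>0$, \eqref{bd} also bounds $y_n'''$. A diagonal argument gives a subsequence along which $u_n(\cdot,x)\to u(\cdot,x)$ in $C^2_{\rm loc}(\R)$ for every $x\in\Gamma$. For $x\notin\Gamma$, we define $u(t,x):=1$. Put $r:=\rho u_{tt}+u_t$.

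Fix $T>0$ and finitely many points $x\in\Gamma$. The intervals $[-T,T]+x/c_n$ are pairwise disjoint when $n$ is large. So \eqref{bd} and weak lower semicontinuity yield
\[\sum_{x\in\Gamma}\int_\R\bigl(u_t^2+u_{tt}^2+r^2+r_t^2\bigr)(t,x)\,dt\le M^2 .\]
Thus $u_t$ and $r$ belong to $H^1(\R;\ell^2(\Gamma))$. In particular,
\begin{equation}\label{past}
\|u_t(t)\|_{\ell^2(\Gamma)}+\|r(t)\|_{\ell^2(\Gamma)}\to0\qquad(t\to-\infty).
\end{equation}

\stp{3} {\it The identity $r=Lu+f(u)$ holds at every $(t,x)\in\R^2$.}

If $x\notin\Gamma$, the set $x-\Gamma$ is countable and contains no atom of $\mu$. Hence $(\mu*u)(t,x)=1$, and both sides vanish.

Let $x\in\Gamma$. Dominated convergence gives $\mu_a*u_n\to\mu_a*u$ at $(t,x)$. Since $\mu_d*u=\mu_d(\R)$, it remains to show that $(\mu_d*u_n)(\cdot,x)\to\mu_d(\R)$ in $L^1_{\rm loc}$.

Let $\omega(\ell)$ be the supremum of the $\mu_d$-measures of intervals of length $\ell$. Then $\omega(\ell)\to0$ as $\ell\to0$. By Fubini's theorem,
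\[\int_{-T}^T\int_\R1_{A_n}(x+c_nt-s)\,d\mu_d(s)\,dt\le c_n^{-1}|A_n|\,\omega(2c_nT).\]
The right side tends to $0$ by \eqref{An}. Therefore
\begin{multline*}
\limsup_{n\to\infty}\int_{-T}^T\int_\R|u_n(t,x-s)-1|\,d\mu_d(s)\,dt\\
\le2T\bigl(\delta+(M+1)\,\mu([x+K-1,\infty))\bigr).
\end{multline*}
Let $K\to\infty$ and $\delta\to0$. This proves the identity for almost every $t$, and continuity in $t$ extends it to every $t$.

\stp{4} Put $v:=u-1$. {\it We show that $\|v(t)\|_{\ell^2(\Gamma)}\to0$ as $t\to-\infty$.}

By \eqref{norm}, $|v(t,x)|\le\eta$ for all $x>0$ and all $t$. If $t$ is sufficiently negative, \eqref{past} gives $|r(t,x)|\le\sigma(\eta)$ for every $x\in\R$. By Step 3 and Lemma \ref{L7} (ii), we then have $|v(t,x)|\le\eta$ for every $x\in\R$.

For such $t$, Lemma \ref{L6} gives $f(u)=-av$ with a function $a\ge a_0$. Hence
\[(1+a_0)|v|\le\mu_a*|v|+|r|\qquad\mbox{on }\Gamma .\]
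Convolution with $\mu_a$ has norm at most one on both $\ell^\infty(\Gamma)$ and $\ell^2(\Gamma)$. As $v$ is bounded, iteration gives
\[|v|\le\sum_{k\ge0}(1+a_0)^{-k-1}\mu_a^{*k}*|r|,\qquad \|v(t)\|_{\ell^2}\le a_0^{-1}\|r(t)\|_{\ell^2}.\]
The claim follows from \eqref{past}.

\stp{5} By Steps 2--4, $v\in C^2(\R;\ell^2(\Gamma))$ and
\[\rho v_{tt}+v_t=\mu_a*v-v+f(1+v).\]
Define
\[\mathcal E(t):=\frac\rho2\|v_t\|^2_{\ell^2}+\frac12\langle v-\mu_a*v,\,v\rangle_{\ell^2}+\sum_{x\in\Gamma}W(1+v(t,x)).\]
All three terms are nonnegative, the last by \eqref{Wpos}. Since $\mu_a$ is even, $\mathcal E'=-\|v_t\|_{\ell^2}^2$. By \eqref{past} and Step 4, $\mathcal E(-\infty)=0$. Hence $\mathcal E\equiv0$, and so $v\equiv0$. But \eqref{norm} gives $|v(0,0)|=\eta$, a contradiction. \fin

\pf{Proof of Theorem \ref{T1}}
By Theorem \ref{T10}, the equation with $\rho=0$ has a monotone wave $\psi$ from $0$ to $1$. Let $c_*$ be the speed of any such wave.

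If $c_*=0$, then $\psi$ is a stationary solution of \eqref{eq} for every $\rho$.

If $c_*>0$, Proposition \ref{P8} excludes alternative (i) of Theorem \ref{T5} for small $c_0>0$. So there is a wave from $0$ to $1$ with positive speed.

If $c_*<0$, replace $u(t,x)$ by $1-u(t,-x)$. This leaves $\mu$ unchanged and replaces $f$ by $-f(1-\cdot)$, which again satisfies \eqref{f}. It maps waves from $0$ to $1$ to waves from $0$ to $1$ with the opposite speed. So the previous case applies. \fin

\section{Proof of Theorem \ref{T2}}

We assume the hypotheses of Theorem \ref{T2}. No comparison argument is available now, even for the stationary equation. We use weighted identities of Nehari and Pohozaev type instead.

Put $g(u):=u-f(u)$. This is an increasing $C^1$ diffeomorphism of $\R$. Fix $a_0>0$ and $\eta\in(0,1-\alpha)$ such that $f'\le-a_0$ on $[1-\eta,1+\eta]$.

\begin{lemma}\label{L9}
Let $\phi$ be a bounded continuous solution of $L\phi+f(\phi)=0$ with $|\phi-1|\le\eta$ on $[0,\infty)$. Then $\phi\equiv1$.
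\end{lemma}

\pf{Proof}

\stp{1} Put $v:=\phi-1$. Choose $\kappa_0\in(0,a]$ so small that $\int|J|(e^{\kappa_0|s|/2}-1)\,ds\le a_0/2$. For $N>0$, let $\chi(x):=e^{\kappa_0(N-|x-N|)}$ and $w:=\chi^{1/2}v\in L^2$. Since $m\ge0$, we have $\langle Lw,w\rangle\le0$. Comparing the kernels of the two quadratic forms gives
\[\int\chi\,v\,Lv\le\langle Lw,w\rangle+\frac{a_0}2\|w\|^2_{L^2}\le\frac{a_0}2\|w\|^2_{L^2}.\]
On the other hand, $vf(\phi)\le-a_0v^2$ on $[0,\infty)$ and $\chi=e^{\kappa_0x}$ on $(-\infty,0)$. So
\[\int\chi\,vf(\phi)\le-a_0\|w\|_{L^2}^2+C,\]
with $C$ independent of $N$. The two left sides add up to zero. Letting $N\to\infty$, we get $e^{\kappa_0x/2}v\in L^2$.

From $g(\phi)=J*\phi$, we obtain $\phi\in C^1$ and $v'=(J'*v)/g'(\phi)$. Hence $e^{\kappa x/2}v\in H^1$ for every $\kappa\in(0,\kappa_0]$.

\stp{2} Now put $w:=e^{\kappa x/2}v$, and let $\hat w$ be its unitary Fourier transform. The Fourier transform of $-e^{\kappa x/2}Lv$ is $(p+iq)\hat w$, where
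\[p(\xi)=1-\int J\cosh\frac{\kappa s}2\,\cos\xi s\,ds,\qquad q(\xi)=\int J\sinh\frac{\kappa s}2\,\sin\xi s\,ds .\]
Uniformly in $\xi$, we have
\[p=m+O(\kappa^2),\qquad \xi q=\frac\kappa2\,\xi m'+O(\kappa^3).\]
The second estimate follows by one integration by parts, using the exponential moments of $J$ and $J'$.

Multiply $-Lv+W'(\phi)=0$ first by $e^{\kappa x}v$ and then by $e^{\kappa x}v'$, and integrate. Since $e^{\kappa x/2}v'=w'-\frac\kappa2w$, the results are
\[\int p\,|\hat w|^2\,d\xi=-\int e^{\kappa x}\,vW'(\phi)\,dx,\]
\[\int\Bigl(\xi q-\frac\kappa2\,p\Bigr)|\hat w|^2\,d\xi=\kappa\int e^{\kappa x}\,W(\phi)\,dx .\]
By \eqref{ker}, $\xi m'-m\le\beta m$. Combining the two identities, we find
\[\int e^{\kappa x}\bigl(2W(\phi)+\beta vW'(\phi)\bigr)\,dx\le C\kappa^2\int e^{\kappa x}v^2\,dx,\]
with $C$ independent of $\kappa$. By \eqref{vir}, $W''(1)>0$ and the boundedness of $\phi$, the bracket on the left is at least $\delta v^2$ for some $\delta>0$. Taking $\kappa$ small gives $v\equiv0$. \fin

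\pf{Proof of Theorem \ref{T2}}
By Theorem \ref{T5}, it suffices to exclude waves $\phi_n$ from $\alpha$ to $1$ with speeds $c_n\downarrow0$. Suppose they exist. Normalize them as in \eqref{norm}, and define $y_n$ and $r_n$ as there. Then
\begin{equation}\label{gn}
r_n(t)+g(y_n(t))=(J*\phi_n)(c_nt).
\end{equation}
The functions $J*\phi_n$ are bounded and equi-Lipschitz, by \eqref{bd} and $J'\in L^1$.

We claim that $r_n\to0$ uniformly. Take any times $t_n$. By \eqref{bd} and \eqref{gn}, a subsequence of $y_n(t_n+\cdot)$ converges to a bounded solution on $\R$ of
\[\rho y''+y'+g(y)=b,\]
where $b$ is a constant. This equation has only one equilibrium. Its energy $\frac\rho2y'^2+\int_0^y(g-b)$ has derivative $-y'^2$, so $y$ tends to that equilibrium at both ends and is constant. Hence $r_n(t_n)\to b-g(y(0))=0$ along the subsequence. This proves the claim.

It follows that $g(\phi_n)-J*\phi_n\to0$ uniformly. So a subsequence of $\phi_n$ converges locally uniformly to a bounded continuous solution $\phi$ of $L\phi+f(\phi)=0$. It satisfies $|\phi-1|\le\eta$ on $[0,\infty)$ and $|\phi(0)-1|=\eta$. This contradicts Lemma \ref{L9}. \fin

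\section{Appendix}

The first result is Theorem 1 of \cite{Y}. It involves only the values of $f$ on $[0,1]$.

\begin{theorem}\label{T10}
Let $\mu$ be a Borel probability measure on $\R$. Let $f\in C^1$ satisfy $f(0)=f(\alpha)=f(1)=0$ and $f'(\alpha)>0$, with $f<0$ on $(0,\alpha)$ and $f>0$ on $(\alpha,1)$. Then $u_t=\mu*u-u+f(u)$ has a solution $\psi(x+c_*t)$ in $L^\infty(\R)$, where $\psi$ is monotone, $\psi(-\infty)=0$ and $\psi(+\infty)=1$.
\end{theorem}

The second is the homotopy invariance of the mod $2$ degree of Fredholm maps; see \cite{PR} for the degree in the class $C^1$. We include the usual reduction to finite dimensions.

\begin{lemma}\label{L11}
Let $X$ and $H$ be real Hilbert spaces, let $F:X\times\R\to H$ be of class $C^1$, and let $\eps_0>0$. Suppose that $D_vF$ is everywhere Fredholm of index zero, and that $Z:=F^{-1}(0)\cap(X\times[0,\eps_0])$ is compact. Suppose also that $F(\cdot,0)$ has exactly one zero, at which $D_vF$ is invertible. Then $F(\cdot,\eps_0)$ has a zero.
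\end{lemma}

\pf{Proof}
By compactness, there are a finite-dimensional subspace $V\subset H$ and an open neighborhood $O$ of $Z$ in $X\times[0,\eps_0]$ on which $V+{\rm ran}\,D_vF=H$. Then $N:=O\cap F^{-1}(V)$ is a $C^1$ manifold of dimension $\dim V+1$. Its boundary is $N\cap\{\eps=0\mbox{ or }\eps_0\}$.

The map $F:N\to V$ has a compact zero set. Hence the mod $2$ Brouwer degree of its restriction to $\partial N$, at the value $0$, vanishes. The part $\{\eps=0\}$ of the boundary contains exactly one zero, and this zero is nondegenerate. So the part $\{\eps=\eps_0\}$ contains a zero as well. \fin

\end{document}
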